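# The first heat coefficient of Kolmogorov–Fokker–Planck operators in every dimension and step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barilari and Boarotto computed the first correction to the heat kernel of a Kolmogorov–Fokker–Planck operator on a surface, at points where the drift is parallel to the noise. We extend their formula to every dimension, every number of noises and every step. It holds at every point, along every admissible curve, and is the start of a complete expansion. Besides a Kalman-type rank condition we assume one bracket condition, which we show is necessary. For chains of any length we express the coefficient through the curvature of the associated control problem.

## 1. Introduction

### Setting

All data are smooth. Let $M$ be a manifold of dimension $N$, let $D\subset TM$ be a subbundle of rank $d$ with a Euclidean metric, and let $X_0$ be a vector field. Put $D_0=0$, $D_1=D$ and $D_{j+1}=D_j+[X_0,D_j]$ for $j\ge1$. We always assume:

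**(K)** Every $D_j$ has constant rank, and $D_j=TM$ for large $j$.

The bracket $[X_0,\cdot]$ induces surjective bundle maps $A:D_j/D_{j-1}\to D_{j+1}/D_j$. Choose an orthonormal basis $e_1,\dots,e_d$ of $D_x$ adapted to the kernels of $A,A^2,\dots$, and let $n_a$ be the least $n$ with $A^ne_a=0$. The vectors $A^je_a$, $0\le j<n_a$, form a basis of $\bigoplus_j D_j/D_{j-1}$.

Let $\mu$ be the density equal to $1$ on this basis. It is the smooth density defined by the quotient metrics on the $D_j/D_{j-1}$. For a local orthonormal frame $X_1,\dots,X_d$ of $D$, set
$$L=X_0+\tfrac12\sum_a\big(X_a^2+(\operatorname{div}_\mu X_a)X_a\big).$$
Let $p(t,x,y)$ be the transition density, with respect to $\mu$, of the minimal diffusion generated by $L$. It is smooth by Hörmander's theorem. Put
$$Q=\sum_a n_a^2,\qquad c_0=(2\pi)^{-N/2}\prod_a\prod_{k=0}^{n_a-1}\frac{\sqrt{(2k)!\,(2k+1)!}}{k!}.$$
A smooth curve $\gamma$, defined near $t=0$, is *admissible* if its control $u=\dot\gamma-X_0(\gamma)$ lies in $D$.

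### Known results

For $D=TM$ the first diagonal coefficient is $-\frac12|X_0|^2-\frac12\operatorname{div}X_0+\frac1{12}\mathrm{Scal}$ [Bi]. Barilari and Paoli [BP] treated linear drift with constant noise. Barilari and Boarotto [BB] treated $N=2$, $d=1$. Assuming $X_0(x)\in D_x$, they obtained
$$p(t,x,x)=\frac{\sqrt{12}}{2\pi t^2}\Big(1+t\big(-\tfrac12|X_0|^2-\tfrac12\operatorname{div}_\mu X_0+\tfrac1{14}K_1-\tfrac1{70}K_2^2\big)+o(t)\Big).\tag{1}$$
Here $K_1=3X_1c-c^2$ and $K_2=2c$ are curvature invariants of the control problem, and $c$ is defined by $[X_1,[X_0,X_1]]\equiv c\,[X_0,X_1]\bmod D$.

In higher dimension, Paoli [Pa] studied the leading order on the diagonal. Pigato [Pi] found the leading term along the flow of the drift for the chains of Delarue and Menozzi [DM]. In our terms, a *chain* is a structure with all $D_j$ involutive and all $n_a$ equal.

Higher-order expansions are known for several classes of equations in triangular form [Ko, AHK, PPP, IB, ABL]. They give recursive coordinate formulas or concern special models. The expansions of [CHT] require the strong Hörmander condition. I know of no previous extension of (1) to general nonlinear operators of this type with $N>2$.

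### The main theorem

Consider the condition

**(C)** $[D,D_j]\subset D_j$ for all $j$.

**Theorem 1.** *Assume (K).*

*(i) If (C) holds, then for every $x\in M$ and every admissible curve $\gamma$ with $\gamma(0)=x$ there is a complete expansion*
$$p(t,x,\gamma(t))\sim c_0\,t^{-Q/2}(1+a_1t+a_2t^2+\cdots),\qquad t\downarrow0,$$
*with*
$$a_1=-\tfrac12|\dot\gamma(0)-X_0(x)|^2-\tfrac12\operatorname{div}_\mu X_0(x)+\mathcal S(x).$$
*The function $\mathcal S$ does not depend on $\gamma$ and is given explicitly by (7).*

*(ii) If (C) fails, then $p(t,x,e^{tX_0}x)=O(t^{-(Q-1)/2})$ for every $x$ in a nonempty open set. Thus (C) is necessary even for the leading term in (i).*

The curve $e^{tX_0}x$ is always admissible. The constant curve is admissible exactly when $X_0(x)\in D_x$, and for $N=2$, $d=1$ it gives (1) with remainder $O(t^2)$. No growth or completeness assumption is needed.

Under (C), adding a section of $D$ to $X_0$ changes neither $D_j$, $A$ nor $\mu$. The theorem therefore also covers $X_0+\frac12\sum X_a^2$, and the operators defined by other volumes.

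Condition (C) allows unequal $n_a$ and non-involutive $D_j$. An example with both features is the kinetic equation on the Heisenberg group:
$$X_0=v_1\partial_{y_1}+v_2(\partial_{y_2}+y_1\partial_{y_3}),\qquad D=\operatorname{span}(\partial_{v_1},\partial_{v_2}),\qquad v\ne0.$$

The new results are the formula for $a_1$, the expansion under the sharp condition (C), and the curvature interpretation for all chains (Theorem 2). We do not study the exponentially small values $p(t,x,x)$ at points where $X_0(x)\notin D_x$.

## 2. The invariant $\mathcal S$

Assume (C).

### Geometric data

The bundle $D$ is integrable and its leaves are Riemannian manifolds. The symbols $\nabla$, $\exp$, $\Delta$, $\operatorname{div}$, $\mathrm{Rm}$, $\mathrm{Ric}$ and $\mathrm{Scal}$ refer to the leaves. Put
$$\kappa_{ab}=\langle \mathrm{Rm}(e_a,e_b)e_b,e_a\rangle,\qquad \theta(X)=\operatorname{div}_\mu X-\operatorname{div}X\quad(X\text{ tangent to }D).$$
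Then $\theta$ is a one-form on $D$, which we identify with a vector field.

The identity $[[X_0,Z],Z']=[X_0,[Z,Z']]-[Z,[X_0,Z']]$ and induction on $i$ give
$$[D_i,D_j]\subset D_{i+j-1}.$$
Let $\mathrm{pr}:M\to P$ be the projection to a local space of leaves. By (C), $D_{k+1}$ descends to a subbundle $F_k\subset TP$, and $[F_k,F_l]\subset F_{k+l}$. Hence
$$\mathfrak n_x=\bigoplus_{j\ge2}(D_j/D_{j-1})_x=\bigoplus_{k\ge1}(F_k/F_{k-1})_{\mathrm{pr}(x)}$$
is a graded nilpotent Lie algebra. It is abelian if all $D_j$ are involutive.

For small $w\in D_x$ define
$$\Phi_x(w)=\mathrm{pr}_*X_0(\exp_xw)-\mathrm{pr}_*X_0(x).$$
The derivative of $\mathrm{pr}_*X_0$ along a section $X$ of $D$ is $-\mathrm{pr}_*[X_0,X]$. So $\Phi_x$ takes values in $F_1=D_2/D_1$, and
$$\Phi_x(w)=-A\big(w+\tfrac12T(w,w)+\tfrac16U(w,w,w)\big)+O(|w|^4)$$
for unique symmetric tensors $T,U$ with values in $(\ker A)^\perp\subset D_x$.

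### Universal kernels

Let $\ell_k$ be the orthonormal Legendre polynomials on $[0,1]$, with positive leading coefficients, and let $I_k(s)=\int_0^s\ell_k$. With sums over $0\le k<n_a$, define
$$G_a(s,s')=\min(s,s')-\sum I_k(s)I_k(s'),\qquad B_a(s,s')=-\sum I_k(s)\ell_k'(s'),$$
$$H_a(s,s')=\sum\ell_k'(s)\ell_k'(s'),\qquad m_a=\sum\ell_kI_k .$$
A bar denotes restriction to the diagonal, as in $\bar G_a(s)=G_a(s,s)$. By Parseval's identity and Dini's theorem,
$$G_a(s,s')=\sum_{k\ge n_a}I_k(s)I_k(s')\quad\text{uniformly}.\tag{2}$$
This is the covariance of the iterated Kolmogorov loop, whose Legendre representation is due to Habermann [Ha]. Set
$$c_{ab}=\frac16\Big(1-\int_0^1\Big[\bar G_b\sum_{k<n_a}\ell_k^2+m_am_b\Big]ds\Big).$$

### The formula

For a path $w:[0,1]\to D_x$, let $f_j(s)\in\mathfrak n_x$ be the term of degree $j$ in the Taylor expansion of $e^{sA}\Phi_x(w(s))$. Define
$$\begin{aligned}
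E_1(w)&=\int f_1,\qquad E_2(w)=\int f_2+\tfrac12\iint_{s<s'}[f_1(s),f_1(s')],\\
E_3(w)&=\int f_3+\tfrac12\iint_{s<s'}\big([f_1(s),f_2(s')]+[f_2(s),f_1(s')]\big)\\
&\quad+\tfrac16\iiint_{s<s'<s''}\big([f_1(s),[f_1(s'),f_1(s'')]]+[[f_1(s),f_1(s')],f_1(s'')]\big).
\end{aligned}\tag{3}$$
By the Magnus formula [Ma], these are the first three Taylor terms of $\log y(1)$, where $y^{-1}\dot y=e^{sA}\Phi_x(w(s))$ and $y(0)=1$ in the group of $\mathfrak n_x$.

For $k\ge1$, integration by parts gives
$$E_1(I_ke_a)=\sum_{k\le j<n_a}\Big(\int_0^1\frac{s^j}{j!}\,\ell_k\Big)A^je_a,\qquad \int_0^1\frac{s^k}{k!}\,\ell_k=\frac{k!}{\sqrt{(2k)!\,(2k+1)!}}.\tag{4}$$
Label the paths $I_ke_a$ by Latin indices $i,j$ if $1\le k<n_a$, and by Greek indices $\alpha,\beta$ if $k\ge n_a$. By (4), $E_1$ kills the Greek paths and maps the Latin paths to a basis of $\mathfrak n_x$.

Write $E_2=\frac12\mathbf T(w,w)$ and $E_3=\frac16\mathbf U(w,w,w)$ with $\mathbf T,\mathbf U$ symmetric. Lower indices denote arguments, and upper indices denote components in the basis just described. Summing over repeated indices, put
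$$\mathcal N=-\tfrac12\mathbf U^i_{i\alpha\alpha}+\tfrac12\mathbf T^i_{i\alpha}\mathbf T^j_{j\alpha}+\tfrac12\mathbf T^i_{j\alpha}\mathbf T^j_{i\alpha}+\tfrac12\mathbf T^i_{ij}\mathbf T^j_{\alpha\alpha}-\tfrac18\mathbf T^i_{\alpha\alpha}\mathbf T^i_{\beta\beta}-\tfrac14\mathbf T^i_{\alpha\beta}\mathbf T^i_{\alpha\beta}.\tag{5}$$
The Greek sums are evaluated by (2), so $\mathcal N$ is a finite sum of integrals of piecewise polynomials.

If $\mathfrak n_x$ is abelian and $i$ labels $I_ke_a$, then $\mathbf T^i(w,w)=-\int\ell_k'\,T^a(w,w)$, and likewise for $\mathbf U$. Treating kernels as integral operators and summing over $a,b,c$, formula (5) becomes, term by term,
$$\begin{aligned}
\mathcal N={}&-\tfrac12U^a_{abb}\langle\bar B_a,\bar G_b\rangle+\tfrac12T^a_{ac}T^b_{bc}\langle\bar B_a,G_c\bar B_b\rangle\\
&+\tfrac12T^a_{bc}T^b_{ac}\iint B_a(s',s)B_b(s,s')G_c(s,s')+\tfrac12T^a_{ac}T^c_{bb}\langle\bar B_a,B_c\bar G_b\rangle\\
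&-\tfrac18T^c_{aa}T^c_{bb}\langle\bar G_a,H_c\bar G_b\rangle-\tfrac14(T^c_{ab})^2\iint H_c(s,s')G_a(s,s')G_b(s,s').
\end{aligned}\tag{6}$$

In all cases we define
$$\boxed{\ \mathcal S=\sum_{a,b}c_{ab}\,\kappa_{ab}-\tfrac14\operatorname{div}\theta-\tfrac18|\theta|^2+\mathcal N.\ }\tag{7}$$
If $D=TM$, then $\theta=0$, $\mathcal N=0$ and $c_{ab}=\frac1{12}$, which gives the Riemannian formula.

## 3. Chains and curvature

In this section all $D_j$ are involutive and all $n_a$ equal $n\ge2$. Put $r=n-1$. For $n=2$ this covers every structure with $D$ integrable, $D_2=TM$ and $N=2d$.

The numbers $c_{ab}$ have a common value $c_*$. The six integrals in (6) do not depend on $a,b,c$; call them $J_0,\dots,J_5$ in order of appearance. All seven numbers are rational. Integration gives:

| $n$ | $c_*$ | $J_0$ | $J_1$ | $J_2$ | $J_3$ | $J_4$ | $J_5$ |
|---|---|---|---|---|---|---|---|
| 2 | $\frac1{10}$ | $\frac1{14}$ | $\frac1{700}$ | $\frac1{700}$ | $\frac2{25}$ | $\frac4{75}$ | $\frac{11}{1050}$ |
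| 3 | $\frac{131}{1260}$ | $\frac{20}{231}$ | $\frac{59}{40425}$ | $\frac{334}{40425}$ | $\frac{108}{1225}$ | $\frac{27}{1225}$ | $\frac{311}{40425}$ |

For example, for $n=2$ the kernels are $B=6s(1-s)$, $H=12$ and $G=\min(s,s')-ss'-3s(1-s)s'(1-s')$.

Consider an extremal of the cost $\frac12\int|u|^2$ among admissible curves. The classes $z\in TM/D_{n-1}\cong D$ of its Jacobi fields solve a linear equation of order $2n$. There is a unique covariant derivative $\mathcal D$ along the curve for which this equation has Wilczynski's form
$$\mathcal D^{2n}z+\mathsf R\,\mathcal D^{2n-2}z+(\text{lower order})=0 .$$
We call $\mathsf R\in\operatorname{End}D$ the *curvature*. It corresponds to the first diagonal block of the curvature of [ZL, ABR], but we use only the definition just given. Section 8 shows that
$$\mathsf R=K_1(u,u)+K_2(\dot u)+(\text{affine function of }u),\tag{8}$$
with $K_1$ symmetric bilinear and $K_2$ linear. Here $\dot u$ is taken with any connection on $D$ extending $\nabla$; this choice affects only the last term. Put
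$$K_1'=\sum_{a,b}\langle K_1(e_a,e_a)e_b,e_b\rangle,\qquad K_1''=\sum_{a,b}\langle K_1(e_a,e_b)e_a,e_b\rangle,$$
and let $\sigma_c=\sum_aT^a_{ac}$ and $\tau_c=\sum_aT^c_{aa}$.

**Theorem 2.** *(i) For a chain,*
$$\begin{aligned}\mathcal S={}&\Big(c_*+\frac{J_0}6\Big)\mathrm{Scal}+\Big(\frac r4-\frac{J_0}2\Big)\operatorname{div}\sigma+\Big(\frac{J_1}2-\frac{r^2}8\Big)|\sigma|^2\\&+\frac{J_2-J_0}2\,T^a_{bc}T^b_{ac}+\frac{J_3}2\langle\sigma,\tau\rangle-\frac{J_4}8|\tau|^2-\frac{J_5}4|T|^2 .\end{aligned}$$

*(ii) One has $\mathcal S=\alpha_n'K_1'+\alpha_n''K_1''+\mathcal Q_n(K_2)$. Here $\alpha_n',\alpha_n''$ are rational, and $\mathcal Q_n$ is a rational combination of complete contractions of $K_2\otimes K_2$. All coefficients depend only on $n$. In particular, $\alpha_2'=\frac{107}{1260}$ and $\alpha_2''=-\frac{17}{1260}$.*

*(iii) Let $d=1$, so that $N=n$, and define $c$ as in (1). Then*
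$$K_1=(n^2-1)X_1c-rc^2,\qquad K_2=(n^2-2)c,\qquad \mathcal S=\alpha_nK_1-\beta_nK_2^2,$$
*where*
$$\alpha_n=\frac{r-2J_0}{4(n^2-1)},\qquad \beta_n=\frac{r^2-8r\alpha_n+4(J_0-J_1-J_2-J_3)+J_4+2J_5}{8(n^2-2)^2}.$$

For $n=2$, part (iii) gives the invariants and the constants $\frac1{14},\frac1{70}$ of (1). In dimension three it gives
$$\mathcal S=\tfrac{211}{3696}K_1-\tfrac{127}{16170}K_2^2 .$$

As a check outside the hypotheses of [BB], take $L=\frac12\partial_v^2+e^{2v}\partial_y$ and the curve $v=0$, $y=t$. Then $X_0=\partial_v+e^{2v}\partial_y$, $\operatorname{div}_\mu X_0=-2$ and $c=2$. So $a_1=-\frac12+1-\frac{18}{35}=-\frac1{70}$, in agreement with the expansion of the Hartman–Watson density [Pj].

## 4. Two lemmas

The first lemma is a time-dependent form of the classical nilpotent approximation [RS].

Let $F_1\subset\dots\subset F_l=TP$ be subbundles on a manifold $P$, with $[F_i,F_j]\subset F_{i+j}$. Fix $o\in P$ and put $\mathfrak g=\bigoplus(F_i/F_{i-1})_o$. Choose an adapted frame $Z_i$, with weights $k_i$. The coordinates $y\mapsto e^{\sum y_iZ_i}(o)$ identify $P$ locally with $\mathfrak g$. Put $\delta_\lambda y=(\lambda^{k_i}y_i)$.

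**Lemma 3.** *Let $Y_s$ be a time-dependent vector field with flow $\varphi_s$. Suppose $[Y_s,F_i]\subset F_{i+\kappa}$ for an integer $\kappa\ge1$, and let $A$ be the map induced on $\mathfrak g$ by $\operatorname{ad}Y_0$. Let $Z(s)$ be a time-dependent section of $F_1$, possibly depending on further parameters. Then*
$$\lambda\,\delta_\lambda^*\,\varphi_{\lambda^\kappa s}^*Z(\lambda^\kappa s)$$
*extends to $\lambda=0$, smoothly in all variables. At $\lambda=0$ it is the left-invariant field generated by $e^{sA}Z(0)_o$.*

*Proof.* Let $C$ denote the structure functions of the frame and $\vartheta(y)$ the matrix of its dual coframe. In these coordinates $\sum y_iZ_i=\sum y_i\partial_i$. By Cartan's formula, $\Theta(h)=h\,\vartheta(hy)$ therefore solves
$$\Theta'=\mathrm{Id}-C_{hy}(y,\Theta),\qquad\Theta(0)=0 .$$
The frame $\lambda^{k_i}\delta_\lambda^*Z_i$ satisfies the same equation with structure functions $\lambda^{k_i+k_j-k_m}C^m_{ij}\circ\delta_\lambda$. These are smooth in $\lambda$, and at $\lambda=0$ they are the structure constants of $\mathfrak g$. So this frame extends smoothly to the left-invariant frame.

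Expanding in the frame, we get the same conclusion for any section $Z$ of $F_k$. The field $\lambda^k\delta_\lambda^*Z$ extends smoothly, and its limit is generated by the class of $Z_o$ in $F_k/F_{k-1}$.

Now apply Taylor's formula:
$$\varphi_s^*Z(s)=\sum_{j<l}\frac{s^j}{j!}\Big[(\partial_s+\operatorname{ad}Y_s)^jZ(s)\Big]_{s=0}+s^lR(s).$$
The $j$-th coefficient is a section of $F_{1+\kappa j}$ with class $A^jZ(0)_o$. The remainder $R(s)$ is a section of $F_l$, so its rescaled contribution is smooth and vanishes at $\lambda=0$. ∎

**Lemma 4.** *Let $\Omega\subset\mathbb R^N$ be a ball about $0$. Let $L_\varepsilon=\frac12\sum_a(Y_a^\varepsilon)^2+Y_0^\varepsilon$, where the vector fields are smooth in $(\varepsilon,s,z)\in[0,\varepsilon_0]\times[0,2]\times\overline\Omega$. Suppose that $\partial_s+Y_0^0,Y_1^0,\dots,Y_d^0$ satisfy Hörmander's condition in space-time. For $\varepsilon>0$ let $q_\varepsilon\ge0$ solve $\partial_sq_\varepsilon=L_\varepsilon^*q_\varepsilon$ on $(0,2)\times\Omega$, with $\int_\Omega q_\varepsilon(s,z)\,dz\le1$.*

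*(a) Every derivative of $q_\varepsilon(1,\cdot)$, including order zero, is bounded near $0$, uniformly for small $\varepsilon$.*

*(b) Suppose there are smooth functions $q^{(k)}$ such that, for all $m$ and all $f\in C_c^\infty(\Omega)$,*
$$\Big|\int f\Big(q_\varepsilon(1,\cdot)-\sum_{k\le m}\varepsilon^kq^{(k)}\Big)\Big|\le C_m\varepsilon^{m+1}\|f\|_{C^{m+1}} .$$
*Then $q_\varepsilon(1,0)\sim\sum_k\varepsilon^kq^{(k)}(0)$.*

*Proof.* We use the local subelliptic estimate with parameters [CHT, Appendix B]. It concerns a compact family of operators $\mathcal P=\sum Y_a^2+Y_0+V$, continuous in the $C^\infty$ topology, whose vector fields satisfy Hörmander's condition with brackets of bounded length. If $\chi,\chi'$ are cutoffs with $\chi'=1$ near $\operatorname{supp}\chi$, then for all $k,k'$,
$$\|\chi q\|_{H^k}\le C\big(\|\chi'\mathcal Pq\|_{H^k}+\|\chi'q\|_{H^{-k'}}\big),$$
with $C$ uniform over the family.

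This applies to $L_\varepsilon^*-\partial_s$ for small $\varepsilon$, because Hörmander's condition is open. Since $L^1\subset H^{-N-1}$ in dimension $N+1$, Sobolev embedding gives (a).

For (b), let $R_\varepsilon$ be the remainder in the hypothesis. Choose $\chi\in C_c^\infty$ with integral $1$ and vanishing moments of orders $1,\dots,j$. Test against $h^{-N}\chi(\cdot/h)$ and use (a):
$$|R_\varepsilon(0)|\le Ch^j+C\varepsilon^{m+1}h^{-N-m-1}.$$
Taking $h=\varepsilon^{1/(N+m+1)}$ and $j=m(N+m+1)$ gives $R_\varepsilon(0)=O(\varepsilon^m)$. Since $m$ is arbitrary, (b) follows. ∎

## 5. Existence of the expansion

Assume (C), and fix $x$ and $\gamma$.

### Moving coordinates

Choose a smooth family of local sections $\varsigma_s:P\to M$ of $\mathrm{pr}$, with $\varsigma_s(\mathrm{pr}\,\gamma(s))=\gamma(s)$. Put $Y_s=\mathrm{pr}_*X_0\circ\varsigma_s$, let $\varphi_s$ be its flow, and let $o=\mathrm{pr}(x)$. Since $\gamma$ is admissible, $\varphi_s(o)=\mathrm{pr}\,\gamma(s)$.

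For fixed $s$, take product coordinates in which $\varsigma_s$ is the zero section, and use them to lift a vector field $Z$ on $P$. Along that section, $\mathrm{pr}_*[X_0,Z]=[Y_s,Z]$. Hence $[Y_s,F_k]\subset F_{k+1}$, and the induced map at $\varphi_s(o)$ is the map $A$ at $\gamma(s)$.

On $P$ use the coordinates $y$ of Lemma 3, for a frame whose classes at $o$ are the $A^je_a$, $1\le j<n_a$. Choose $X_a(x)=e_a$ and define
$$\Psi_s(w,y)=\exp_{\varsigma_s(\varphi_s(y))}\Big(\sum w_aX_a\Big).$$
Then $\Psi_s(0,0)=\gamma(s)$. Let $\rho(s)$ be the density of $\Psi_s^*\mu$ at the origin, so that $\rho(0)=1$. With $\Xi_s=(d\Psi_s)^{-1}\partial_s\Psi_s$, write
$$\Psi_s^*X_0-\Xi_s=\eta\cdot\partial_w+V\cdot\partial_y.\tag{9}$$
In these coordinates the diffusion has generator
$$\tfrac12\Delta+\beta\cdot\partial_w+V\cdot\partial_y,\qquad\beta=\eta+\tfrac12\theta .$$

Since $\mathrm{pr}\,\Psi_s(w,y)=\varphi_s(y)$, the field $V(s,w,\cdot)$ is the pullback by $\varphi_s$ of the section $y\mapsto\Phi_{\varsigma_s(y)}(\sum w_aX_a)$ of $F_1$. In particular $V(s,0,y)=0$.

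At $s=0$ and at the origin, $\Xi_s$ has divergence $\rho'(0)$ with respect to $\Psi_s^*\mu$. Evaluating (9) and its divergence there gives
$$\eta=-u(0),\qquad\operatorname{div}\eta+\theta(\eta)=\operatorname{div}_\mu X_0(x)-\rho'(0).\tag{10}$$

### Rescaling

By Lemma 3 with $\kappa=1$, the field
$$V^t(s,w,y)=t\,\delta_t^{-1}V(ts,w,\delta_ty)$$
is smooth up to $t=0$. Moreover $V^0(s,w,\cdot)$ is the left-invariant field generated by $e^{sA}\Phi_x(w)$.

Put $\varepsilon=\sqrt t$. Write the position of the diffusion at time $ts$ as $\Psi_{ts}(\varepsilon w_s,\varepsilon\delta_ty_s)$, and let $q_\varepsilon(s,\cdot)$ be the density of $z_s=(w_s,y_s)$. The direction $A^je_a$ is scaled by $\varepsilon^{2j+1}$, so
$$p(t,x,\gamma(t))=t^{-Q/2}\,q_\varepsilon(1,0)/\rho(t).\tag{11}$$
Until $\varepsilon z$ leaves a fixed small ball, $z$ solves an Itô equation
$$dw=\Sigma(\varepsilon^2,s,\varepsilon z)\,dW+\varepsilon\, b(\varepsilon^2,s,\varepsilon z)\,ds,\qquad dy=\varepsilon^{-1}V^{\varepsilon^2}(s,\varepsilon z)\,ds,\tag{12}$$
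with $z_0=0$. Here $\Sigma$ is the inverse square root of the leaf metric, and $b$ is smooth. The coefficients are smooth at $\varepsilon=0$, because $V^t(s,0,y)=0$.

At $\varepsilon=0$ the equation is $dw=dW$, $dy=-e^{sA}Aw\,ds$. It satisfies the Hörmander condition of Lemma 4, since the vectors $e^{sA}A^je_a$, $j\ge1$, span $\mathfrak n_x$.

Its terminal value $(W_1,E_1(W))$ is a linear function of the standard Gaussian vector
$$\xi=(\xi_{a,k})_{0\le k<n_a},\qquad\xi_{a,k}=\int_0^1\ell_k\,dW^a .$$
By (4) this linear map is triangular and invertible, and the terminal density at $0$ equals $c_0$.

### The expansion

We use the stochastic Taylor method [Az]. Cut off $\Sigma$, $b$ and $V^t$ outside the small ball. The coefficients of (12) are then uniformly Lipschitz in $z$, and all their derivatives in $(\varepsilon,z)$ grow at most polynomially.

By the Burkholder and Gronwall inequalities, the solution has an expansion $z\sim\sum\varepsilon^kz^{(k)}$ in every $L^p$, and $\sup_{s\le2}|z_s|$ has uniformly bounded moments. The cutoff is therefore reached with probability $O(\varepsilon^\infty)$.

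Each $z^{(k)}$ solves a linear equation with deterministic linear part, forced by polynomials in the earlier terms. So it lies in a finite sum of Wiener chaoses.

Taylor's formula now expands $\mathbb Ef(z_1)$ to order $m$, with error $O(\varepsilon^{m+1}\|f\|_{C^{m+1}})$. Each coefficient is a finite sum of terms $\mathbb E[\partial^\alpha f(z_1^{(0)})\,\Pi]$, with $\Pi$ in a finite sum of chaoses. The conditional expectation $\mathbb E[\Pi\mid\xi]$ is a polynomial. After integration by parts, the $k$-th coefficient is $\int fq^{(k)}$, where $q^{(k)}$ is a polynomial times a Gaussian.

Equation (12) is invariant under $(\varepsilon,W,z)\mapsto(-\varepsilon,-W,-z)$. Thus $q^{(k)}(0)=0$ for odd $k$. Lemma 4(b) and (11) give the expansion in Theorem 1(i), with
$$a_1=q^{(2)}(0)/c_0-\rho'(0).\tag{13}$$

## 6. The first coefficient

The coordinates $w$ are normal on every leaf. Up to terms of order $\varepsilon^3$, equation (12) therefore reads
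$$\begin{aligned}
dw&=dW+\varepsilon\beta\,ds+\varepsilon^2\big(\nabla_w\beta-\tfrac13\mathrm{Ric}\,w\big)ds+\tfrac{\varepsilon^2}6\,\mathrm{Rm}(dW,w)w,\\
dy&=\varepsilon^{-1}V^0(s,\varepsilon z)\,ds+\varepsilon^2\Lambda(s)w\,ds .
\end{aligned}$$
The tensors are evaluated at $x$ and time $0$, and $\Lambda(s)=\partial_t\partial_wV^t(s,0,0)|_{t=0}$.

The three terms with an explicit factor $\varepsilon^2$ do not affect $z^{(0)}$ or $z^{(1)}$, and they enter $z^{(2)}$ additively. Hence $q^{(2)}(0)/c_0$ is the sum of four contributions: one from the equation without these terms, and one from each of them.

### Step 1. The equation without the three terms

By the Cameron–Martin formula, the constant drift multiplies the terminal law by $\exp(\varepsilon\langle\beta,w_1\rangle-\frac12\varepsilon^2|\beta|^2)$. At $w_1=0$ this contributes $-\frac12|\beta|^2$.

Without the drift, $w=W$, and (3) gives $y_1=E_1+\varepsilon E_2+\varepsilon^2E_3+O(\varepsilon^3)$. Condition on $W_1=0$. Then $W=\sum_{a}\sum_{k\ge1}\xi_{a,k}I_ke_a$ with independent standard Gaussian coefficients. We label them $\xi_i$ and $\xi_\alpha$ as in Section 2, so that $E_1^i=\xi_i$.

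Let $\phi$ be the density of $(\xi_i)$. By Taylor's formula and integration by parts, the $\varepsilon^2$ term of the density of $y_1$ is
$$-\partial_i\big(\phi\,\mathbb E'E_3^i\big)+\tfrac12\partial_i\partial_j\big(\phi\,\mathbb E'[E_2^iE_2^j]\big),$$
where $\mathbb E'$ integrates over the $\xi_\alpha$. Its value at $0$, divided by $\phi(0)$, is
$$\mathbb E'\Big[-\partial_iE_3^i+\tfrac12(\partial_iE_2^i)^2+\tfrac12\partial_jE_2^i\,\partial_iE_2^j+E_2^j\,\partial_j\partial_iE_2^i-\tfrac12E_2^iE_2^i\Big].$$
When all $\xi_i$ vanish,
$$\partial_iE_3^i=\tfrac12\mathbf U^i_{i\alpha\beta}\xi_\alpha\xi_\beta,\qquad\partial_jE_2^i=\mathbf T^i_{j\alpha}\xi_\alpha,\qquad E_2^i=\tfrac12\mathbf T^i_{\alpha\beta}\xi_\alpha\xi_\beta .$$
Wick's formula gives exactly (5). The contribution of this step is $\mathcal N-\frac12|\beta|^2$.

### Step 2. The linear drift

Consider a perturbation $dw=dW+\varepsilon^2d\zeta$ of the Gaussian equation. It replaces $\xi_{a,k}$ by $\xi_{a,k}+\varepsilon^2\int\ell_k\,d\zeta^a$ in the terminal value. Its contribution is therefore
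$$-\sum_a\sum_{k<n_a}\frac{\partial}{\partial\xi_{a,k}}\,\mathbb E\Big[\int_0^1\ell_k\,d\zeta^a\ \Big|\ \xi\Big]\Big|_{\xi=0}.\tag{14}$$
Given $\xi$, we have $W=\sum_a\sum_{k<n_a}\xi_{a,k}I_ke_a+\widetilde W$. Here $\widetilde W$ is centred Gaussian, with independent components of covariance $G_a$.

For $d\zeta=\mathsf MW\,ds$ with $\mathsf M$ a constant matrix, (14) equals $-\sum_a\mathsf M_{aa}\int m_a$. Since $\int m_a=\frac12\sum I_k(1)^2=\frac12$, this is $-\frac12\operatorname{tr}\mathsf M$. The contribution of this step is $-\frac12\operatorname{div}\beta+\frac16\sum\kappa_{ab}$.

### Step 3. The curvature term

Apply (14) to $d\zeta=\frac16\mathrm{Rm}(dW,W)W$. The Itô integral is the $L^2$ limit of its left Riemann sums. Their conditional expectations are polynomials of degree at most three in $\xi$, so they converge coefficientwise. We also have
$$\mathbb E\big[\widetilde W^b_s(\widetilde W^b_{s+h}-\widetilde W^b_s)\big]=-m_b(s)\,h+O(h^2).$$
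Differentiate $\langle\mathrm{Rm}(dW,W)W,e_a\rangle$ in the direction $I_ke_a$ and take expectations. The three slots give, respectively,
$$\sum_b\kappa_{ab}\,\ell_k\bar G_b\,ds,\qquad\sum_b\kappa_{ab}\,I_km_b\,ds,\qquad0 .$$
Multiplying by $-\frac16\ell_k$, summing and integrating gives the contribution $\sum_{a,b}(c_{ab}-\frac16)\kappa_{ab}$.

### Step 4. The term $\Lambda$

Put $\mathsf B(s)=\partial_wV(s,0,0)$, so that $t\delta_t^{-1}\mathsf B(ts)=-e^{sA}A+t\Lambda(s)+O(t^2)$. The contribution is the logarithmic derivative, at $t=0$, of the density at the origin of the Gaussian vector
$$\Big(W_1,\ t\delta_t^{-1}\int_0^1\mathsf B(ts)W_s\,ds\Big).$$

Let $W^\circ$ be a Brownian bridge. Let $\mathsf d(m,h)$ be the determinant of the covariance of $\int_0^1\mathsf B(m+h(s-\frac12))W^\circ_s\,ds$. With $\nu=\sum_i(k_i-1)$, the density in question is
$$(2\pi)^{-N/2}\big(t^{-2\nu}\,\mathsf d(t/2,t)\big)^{-1/2}.$$
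The function $\mathsf d$ is smooth. It is even in $h$, because the bridge is invariant under time reversal.

Apply Lemma 3 at the point $\varphi_m(o)$, with initial time $m$. It gives a linear map $\iota_m:T_oP\to\mathfrak n_{\gamma(m)}$, induced by $d\varphi_m$, such that
$$h\,\delta_h^{-1}\iota_m\mathsf B(m+hs)\longrightarrow-e^{sA}A\qquad(h\to0).$$
In the bases $A^je_a$ at $x$ and at $\gamma(m)$, the definition of $\mu$ gives $|\det\iota_m|=\rho(m)$. Also $\det e^{-A/2}=1$. By (4),
$$h^{-2\nu}\,\mathsf d(m,h)\longrightarrow C\rho(m)^{-2},$$
where $C>0$ depends only on the $n_a$.

It follows that $h^{-2\nu}\mathsf d$ is smooth and even in $h$. So it equals $C\rho(m)^{-2}+O(h^2)$, uniformly for small $m$. The density is therefore $c_0\,\rho(t/2)+O(t^2)$, and the contribution is $\frac12\rho'(0)$.

### Conclusion

By (13) and Steps 1–4,
$$a_1=\mathcal N+\sum c_{ab}\kappa_{ab}-\tfrac12|\beta|^2-\tfrac12\operatorname{div}\beta-\tfrac12\rho'(0).$$
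Since $\beta=\eta+\frac12\theta$, formula (10) gives
$$|\beta|^2+\operatorname{div}\beta=|u(0)|^2+\operatorname{div}_\mu X_0-\rho'(0)+\tfrac14|\theta|^2+\tfrac12\operatorname{div}\theta .$$
The terms $\rho'(0)$ cancel, and Theorem 1(i) follows. ∎

## 7. Necessity of (C)

Suppose that $[D,D_j]\not\subset D_j$ at some point, and hence on an open set. Give $X_0$ weight $2$ and $X_1,\dots,X_d$ weight $1$. Let $F_i\subset TM$ be spanned by the iterated brackets of weight at most $i$ that involve some $X_a$ with $a\ge1$. Rank is lower semicontinuous, so all $F_i$ have constant rank on a smaller nonempty open set. Fix $x$ there.

We have
$$F_1=D,\qquad[F_i,F_k]\subset F_{i+k},\qquad[X_0,F_i]\subset F_{i+2},\qquad F_i\supset D_{\lceil i/2\rceil}.$$
The last inclusion is strict for $i=2j$. So the sum of the weights of an adapted frame satisfies
$$Q'=\sum_{i\ge0}\operatorname{codim}F_i<\sum_{i\ge0}\operatorname{codim}D_{\lceil i/2\rceil}=Q .$$

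Apply Lemma 3 with $P=M$, $Y_s=X_0$ and $\kappa=2$. Write the position of the diffusion at time $\varepsilon^2s$ as $e^{\varepsilon^2sX_0}(\delta_\varepsilon z_s)$. The generator of $z$ has the form
$$\tfrac12\sum(X_a^\varepsilon)^2+\varepsilon\sum b_a^\varepsilon X_a^\varepsilon,\qquad X_a^\varepsilon=\varepsilon\,\delta_\varepsilon^*\big(e^{\varepsilon^2sX_0}\big)^*X_a .$$
Its coefficients are smooth up to $\varepsilon=0$, and $X_a^0$ is the left-invariant field generated by $e^{sA}e_a$.

Brackets with $\partial_s$ produce the vectors $A^ke^{sA}e_a$, which have the same span as the $A^ke_a$. These generate $\mathfrak g$. Indeed, by the Jacobi identity, each bracket defining $F_i$ is a combination of brackets of the fields $(\operatorname{ad}X_0)^kX_a$ with the same total weight.

Lemma 4(a) now bounds the density of $z_1$ at $0$, uniformly in $\varepsilon$. Hence $p(t,x,e^{tX_0}x)=O(t^{-Q'/2})$, which proves Theorem 1(ii). ∎

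## 8. Proof of Theorem 2

### Coordinates and part (i)

We use Brunovský coordinates. Let $y$ be a vector of $d$ independent first integrals of $D_{n-1}$. Put $y_k=X_0^ky$ and $v=y_r$.

The identity $ZX_0f=X_0Zf-[X_0,Z]f$ shows by induction that $dy_k$ vanishes on $D_{n-1-k}$ and equals $(-1)^kdy\circ A^k$ on $D_{n-k}/D_{n-k-1}$. So $y_0,\dots,y_r$ are coordinates, in which
$$D=\operatorname{span}\partial_v,\qquad X_0=\sum_{k<r}y_{k+1}\cdot\partial_{y_k}+f\cdot\partial_v .$$
Let $g$ be the matrix of the leaf metric and $\Gamma$ its Christoffel symbols in the coordinates $v$. Then $\Phi=-A(v\circ\exp-v)$, so $T=-\Gamma$. Also $\mu=(\det g)^{n/2}dy_0\cdots dy_r$. Hence $\theta=\frac r2\,d\log\det g=-r\sigma$ on $D$.

Along a curve in a leaf with velocity $u$, let $\mathsf E$ be the coordinate matrix of a parallel orthonormal frame. Then $\dot{\mathsf E}=\mathsf E\omega$, where $\omega=T(u,\cdot)$ is written in that frame.

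Along the geodesic $\exp(su)$, the parallel transport of $e$ has normal components $e+\frac{s^2}6\mathrm{Rm}(e,u)u+O(s^3)$. Computing $\mathsf E^{-1}\ddot{\mathsf E}$ at $s=0$ in these two ways gives
$$(\nabla_uT)(u,\cdot)+T(u,\cdot)^2=U(u,u,\cdot)+\tfrac13\mathrm{Rm}(\cdot,u)u.\tag{15}$$
Put $\mathcal U=\sum U^a_{abb}$. Taking traces in (15),
$$\operatorname{div}\sigma+T^a_{bc}T^b_{ac}=\mathcal U+\tfrac13\mathrm{Scal}.\tag{16}$$
Substituting (16) and $\theta=-r\sigma$ into (6) and (7) proves (i).

### The curvature

Admissible curves are the jets of arbitrary curves $y(t)$. The Lagrangian is $\mathcal L=\frac12g(\dot v-f,\dot v-f)$, where $v=y^{(r)}$. The Jacobi operator is
$$\sum_{i,j\le n}(-1)^{n-i}\,\partial_t^i\,\mathcal L_{ij}\,\partial_t^j ,$$
where $\mathcal L_{ij}$ is the second derivative of $\mathcal L$ with respect to $y^{(i)}$ and $y^{(j)}$. Write its monic form as $\partial^{2n}+C_1\partial^{2n-1}+C_2\partial^{2n-2}+\cdots$. For any matrix function $\Omega$,
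$$(\partial+\Omega)^k=\partial^k+k\Omega\,\partial^{k-1}+\tbinom k2(\dot\Omega+\Omega^2)\,\partial^{k-2}+\cdots.\tag{17}$$
Therefore
$$\mathcal D=\partial+\Omega,\qquad\Omega=\frac{C_1}{2n},\qquad\mathsf R=C_2-\tbinom{2n}2(\dot\Omega+\Omega^2).$$

Give functions on $M$ weight $0$, $\dot v$ weight $1$ and $\ddot v$ weight $2$. The coefficients $C_1,C_2$ involve only the following matrices and their transposes:

- $\mathcal L_{nn}=g$, differentiated at most twice in time;
- $\mathcal L_{n,n-1}$, of weight at most $1$, differentiated at most once;
- $\mathcal L_{n-1,n-1}$, of weight at most $2$;
- $\mathcal L_{n,n-2}$, of weight at most $1$.

A time derivative raises the weight only by acting on $v$ or $\dot v$. Hence $C_1$ has weight at most $1$, and $\mathsf R$ is a polynomial of weight at most $2$. This proves (8). The tensors $K_1,K_2$ are uniquely determined, since the Euler–Lagrange equation has order $2n\ge n+2$ and so $\dot v(0),\ddot v(0)$ are arbitrary.

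The same list shows that the part of weight $2$ is unchanged if we drop $f$ and freeze $y_0,\dots,y_{r-1}$ in $g$. We do so. Then $u=\dot v$, and the Euler–Lagrange equation is $\partial_t^r(g\,\nabla_tu)=0$.

Write a variation as $\delta y=\mathsf Ez$. Then $\delta v=\mathsf E\zeta$ with $\zeta=(\partial+\omega)^rz$. The covariant variation of $\nabla_tu$ is $\ddot\zeta+\mathrm{Rm}(\zeta,u)u$. Since $\Gamma=-T$, the coordinate variation of the covector $g\nabla_tu$ is $(\mathsf E^*)^{-1}(\partial^2+\mathcal V)\zeta$, where
$$\langle\mathcal V\zeta,\zeta'\rangle=\langle\mathrm{Rm}(\zeta,u)u,\zeta'\rangle-\langle\dot u,T(\zeta,\zeta')\rangle .$$
So the Jacobi operator acting on $z$ is
$$(\partial-\omega^*)^r(\partial^2+\mathcal V)(\partial+\omega)^r .$$
Let $\omega_+$ and $\omega_-$ be the symmetric and antisymmetric parts of $\omega$. By (17), $C_1=2r\omega_-$ and
$$C_2=\mathcal V+r(r+2)\dot\omega_++r(2r+1)\dot\omega_--r\omega_+^2+r(2r-1)\omega_-^2+r^2[\omega_-,\omega_+].$$
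Consequently
$$K_1(u,u)+K_2(\dot u)=\mathcal V+(n^2-1)\dot\omega_+-r\omega_+^2-\tfrac rn\,\omega_-^2+r^2[\omega_-,\omega_+],\tag{18}$$
where $\dot\omega=(\nabla_uT)(u,\cdot)+T(\dot u,\cdot)$.

### Part (ii)

Formula (18) gives
$$\langle K_2(e_c)e_a,e_b\rangle=\tfrac{n^2-1}2\big(T^a_{bc}+T^b_{ac}\big)-T^c_{ab}.$$
The map $T\mapsto K_2$ is multiplication by $n^2-2$ on totally symmetric tensors, and by $-\frac12(n^2+1)$ on tensors with zero symmetrization. It is therefore invertible. Every complete contraction of $T\otimes T$ is thus a rational combination of complete contractions of $K_2\otimes K_2$, with coefficients depending only on $n$.

Modulo such combinations, (15), (16), (18) and part (i) give
$$K_1'\equiv\tfrac{n^2+2}3\,\mathrm{Scal}+(n^2-1)\,\mathcal U,\qquad K_1''\equiv-\tfrac{n^2+2}6\,\mathrm{Scal}+(n^2-1)\,\mathcal U,$$
$$\mathcal S\equiv\big(c_*+\tfrac r{12}\big)\mathrm{Scal}+\big(\tfrac r4-\tfrac{J_0}2\big)\,\mathcal U .$$
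So (ii) holds with $\alpha_n',\alpha_n''$ the unique solution of
$$(n^2-1)(\alpha_n'+\alpha_n'')=\tfrac r4-\tfrac{J_0}2,\qquad\tfrac{n^2+2}6\,(2\alpha_n'-\alpha_n'')=c_*+\tfrac r{12}.$$
For $n=2$ this gives the stated values.

### Part (iii)

If $d=1$, then $T=\sigma=\tau=c$ and $\omega=cu$. The formulas for $K_1$ and $K_2$ follow from (18). Part (i) becomes
$$\mathcal S=\tfrac{r-2J_0}4\,X_1c-\tfrac18\big(r^2+4(J_0-J_1-J_2-J_3)+J_4+2J_5\big)c^2 .$$
Substituting $X_1c=(K_1+rc^2)/(n^2-1)$ and $c=K_2/(n^2-2)$ completes the proof. ∎

## References

[ABL] P. Alphonse, J.-M. Bouclet, M. Léautaud, *Short-time parametrix for the Fokker–Planck semigroup and applications*, arXiv:2607.13814.

[ABR] A. Agrachev, D. Barilari, L. Rizzi, *Curvature: a variational approach*, Mem. Amer. Math. Soc. 256 (2018).

[AHK] S. Albeverio, A. Hilbert, V. Kolokoltsov, *Asymptotic expansions for the heat kernel and the trace of a stochastic geodesic flow*, arXiv:0912.4683.

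[Az] R. Azencott, *Formule de Taylor stochastique et développement asymptotique d'intégrales de Feynman*, Lecture Notes in Math. 921 (1982).

[BB] D. Barilari, F. Boarotto, *Kolmogorov–Fokker–Planck operators in dimension two: heat kernel and curvature*, J. Evol. Equ. 18 (2018); arXiv:1709.08588.

[Bi] J.-M. Bismut, *Large Deviations and the Malliavin Calculus*, Birkhäuser, 1984.

[BP] D. Barilari, E. Paoli, *Curvature terms in small time heat kernel expansion for a model class of hypoelliptic Hörmander operators*, Nonlinear Anal. 164 (2017), 118–134.

[CHT] Y. Colin de Verdière, L. Hillairet, E. Trélat, *Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results*, Ann. H. Lebesgue 4 (2021), 897–971.

[DM] F. Delarue, S. Menozzi, *Density estimates for a random noise propagating through a chain of differential equations*, J. Funct. Anal. 259 (2010).

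[Ha] K. Habermann, *A semicircle law and decorrelation phenomena for iterated Kolmogorov loops*, arXiv:1904.11484.

[IB] Y. Iguchi, A. Beskos, *A closed-form transition density expansion for elliptic and hypo-elliptic SDEs*, arXiv:2502.07047.

[Ko] V. Kolokoltsov, *Semiclassical Analysis for Diffusions and Stochastic Processes*, Lecture Notes in Math. 1724, Springer, 2000.

[Ma] W. Magnus, *On the exponential solution of differential equations for a linear operator*, Comm. Pure Appl. Math. 7 (1954).

[Pa] E. Paoli, *Small time asymptotic on the diagonal for Hörmander's type hypoelliptic operators*, arXiv:1502.06361.

[Pi] P. Pigato, *Density estimates and short-time asymptotics for a hypoelliptic diffusion process*, Stochastic Process. Appl. 145 (2022); arXiv:2004.06541.

[Pj] D. Pirjol, *Small-t expansion for the Hartman–Watson distribution*, Methodol. Comput. Appl. Probab. 23 (2021).

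[PPP] S. Pagliarani, A. Pascucci, M. Pignotti, *Intrinsic expansions for averaged diffusion processes*, arXiv:1606.00724.

[RS] L. Rothschild, E. Stein, *Hypoelliptic differential operators and nilpotent groups*, Acta Math. 137 (1976).

[ZL] I. Zelenko, C. Li, *Differential geometry of curves in Lagrange Grassmannians with given Young diagram*, Differential Geom. Appl. 27 (2009).
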